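\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Stability of the nontrivial fixed point]
{Stability properties of the nontrivial fixed point for the hierarchical Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the renormalization group flow of the two-dimensional hierarchical Coulomb gas, integer-valued Gaussian and sine-Gordon models in the whole supercritical phase. We find all the fixed points, prove that one of them attracts every admissible model exponentially fast, and deduce the asymptotics of the correlations. Such results were known only next to the critical point \cite{BR}, \cite{BH}. Our main tool is the total positivity method used in \cite{albert}, \cite{AN} and \cite{ACN} for traveling waves.
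\end{abstract}

\section{Introduction}

The transition discovered by Berezinskii, Kosterlitz and Thouless is shared by systems as different as planar rotators, crystal surfaces and gases of charges with logarithmic interaction. On one side of it the charges are bound in dipoles and the behavior at large scales is Gaussian. That side has been accessible to multiscale analysis since the work of Fr\"ohlich and Spencer \cite{FS}. On the other side, the plasma phase, the Gaussian fixed point of the renormalization group is unstable, and the flow has to be followed into a region with no small parameter.

Hierarchical models, which go back to Dyson \cite{dyson}, are the classical testing ground for such questions, because their renormalization group is an explicit integral operator. Even for them, nontrivial fixed points are usually obtained by bifurcation from the Gaussian one, as in Bleher and Sinai \cite{BS}.

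Let us recall the hierarchical Coulomb gas, in its height representation. Fix an integer $b\geq2$, and let $\Lambda_n$ be the set of leaves of a rooted $b$-ary tree of height $n$. Let $k(x,y)$ be the height of the lowest common ancestor of $x,y\in\Lambda_n$, with $k(x,x)=0$, and put
$$
d(x,y)=b^{k(x,y)/2}\quad(x\neq y),\qquad C_n(x,y)=n+1-k(x,y).
$$
For $b=L^2$, the set $\Lambda_n$ is a square of side $L^n$ in $\Z^2$, $d(x,y)$ is the side of the smallest $L$-adic square containing $x$ and $y$, and $-C_n^{-1}$ is a hierarchical Laplacian. For $\beta>0$, the model is the probability measure on $\R^{\Lambda_n}$ proportional to
\begin{equation}\label{gibbs}
\exp\Big(-\frac\beta2\sum_{x,y}C_n^{-1}(x,y)\phi_x\phi_y\Big)\prod_{x\in\Lambda_n}\nu(d\phi_x).
\end{equation}
The single-site measure $\nu$ is called admissible when
\begin{itemize}
\item[$(H)$] $\nu$ is a positive measure on $\R$ with minimal period $1$, $\nu([0,1))=1$, and its Fourier coefficients satisfy $\widehat\nu(q)\geq0$ for all $q\in\Z$.
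\end{itemize}
The counting measure on $\Z$ gives the integer-valued Gaussian model, which is dual to the Villain Coulomb gas. The normalized density $e^{\lambda\cos2\pi z}$, $\lambda>0$, gives the sine-Gordon model. In the language of charges, $\widehat\nu(q)$ is the activity of the charge $q$ and $\beta$ is proportional to the temperature.

Let $G$ be the centered Gaussian density of variance $1/\beta$. Integrating out one level of the tree at a time leads to the recursion
\begin{equation}\label{flow}
Z_1=G*\nu,\qquad Z_{k+1}=\cR Z_k,\qquad \cR Z:=\frac{G*Z^b}{\int_0^1Z^b\,dz}
\end{equation}
on positive $1$-periodic functions. The trivial fixed point $Z=1$ loses its stability at
$$
\beta_c=\frac{2\pi^2}{\log b}.
$$

The dipole phase $\beta<\beta_c$ was studied by Benfatto, Gallavotti and Nicol\`o \cite{BGN}, Marchetti and Perez \cite{MP}, and Kappeler, Pinn and Wieczerkowski \cite{KPW}. For $\beta$ slightly above $\beta_c$, Benfatto and Renn \cite{BR} constructed a locally stable nontrivial fixed point. They showed that correlations at that fixed point decay like $d(x,y)^{-4}$, which is the hierarchical form of screening. Guidi and Marchetti \cite{GM} gave a global analysis of the parabolic equation that replaces (\ref{flow}) in the formal limit $b\downarrow1$. Its equilibria solve an ordinary differential equation, which is not the case for $b\geq2$.

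The closest work to ours is that of Biskup and Huang \cite{BH}. They assume that the coefficients $\widehat\nu(q)$ are strictly positive with bounded successive ratios. They prove convergence of (\ref{flow}), and obtain sharp asymptotics for the covariance and the fractional charge correlations, for all $\beta<\beta_c+\varepsilon$ with some small $\varepsilon>0$. The rest of the supercritical phase was left open and, to our knowledge, has remained so.

Our starting point is a method that was designed for a different purpose. Put $\theta=e^{-2\pi^2/\beta}$. A suitable multiple $U$ of a fixed point of $\cR$ solves
\begin{equation}\label{wave}
\mathcal MU+U-U^b=0,\qquad \widehat{\mathcal MU}(q)=(\theta^{-q^2}-1)\widehat U(q).
\end{equation}
This is the equation for the periodic traveling waves of a dispersive model. Albert \cite{albert}, for solitary waves, and Angulo and Natali \cite{AN}, for periodic ones, showed how to locate the spectrum of the linearization of such equations when the Fourier transform of the wave belongs to the P\'olya frequency class $PF(2)$. Angulo, Cardoso and Natali \cite{ACN} applied this idea to the explicit waves of the Intermediate Long Wave equation and deduced their stability.

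In this paper we use it to treat every $\beta>\beta_c$. We shall work with the following notions.

\begin{defi}\label{defstab}
An even fixed point $Z$ of $\cR$ is \emph{linearly stable} if the derivative $D\cR(Z)$ has spectral radius less than $1$ on the even continuous periodic functions of mean zero. It is \emph{globally stable} if, for every admissible $\nu$, the sequence (\ref{flow}) converges to $Z$ exponentially fast in every $C^r$ norm.
\end{defi}

For every $b\geq2$ and every $\beta>\beta_c$ we establish the following properties.
\begin{itemize}
\item[$(P0)$] There is exactly one nonconstant fixed point $Z_\beta$ with $\widehat{Z_\beta}\in PF(2)$. It is linearly stable and real-analytic in $\beta$.
\item[$(P1)$] The only fixed points are $1$ and the translates of $Z_{\beta/j^2}(jz)$, for the integers $1\leq j<\sqrt{\beta/\beta_c}$.
\item[$(P2)$] $Z_\beta$ is globally stable.
\item[$(P3)$] The covariance of (\ref{gibbs}) is $\sigma^2(\beta)C_n(x,y)+O(1)$ with $0<\sigma^2(\beta)<1/\beta$. Fractional charge correlations decay with an exponent $\kappa(\alpha,\beta)>0$, and periodic observables decorrelate at least like $d(x,y)^{-4}$. The functions $\sigma^2$ and $\kappa$ do not depend on $\nu$ and are real-analytic on $\beta>\beta_c$.
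\end{itemize}
In particular, the field is logarithmically correlated at every temperature, and these quantities show no further transition above $\beta_c$.

Two obstacles have to be overcome. First, in contrast with \cite{ACN}, there is no formula for the wave on which the $PF(2)$ property could be checked. We obtain the property from the dynamics, since $\cR$ preserves it. Second, an admissible $\nu$ need not be in $PF(2)$, so its orbit could approach a fixed point outside that class. To exclude this we let the period in (\ref{wave}) vary, and show that the $PF(2)$ waves leave no room in the phase plane $(U,U')$ for any other periodic solution.

The plan is as follows. Section 2 fixes the notation. Section 3 constructs fixed points in the class $PF(2)$, and section 4 studies the spectrum of the linearization at them. In section 5 we complete the proof of $(P0)$ and prove $(P1)$. Properties $(P2)$ and $(P3)$ are proved in sections 6 and 7.

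\section{Notation}

We write $G_s$ for the centered Gaussian density of variance $s$, so that $G=G_{1/\beta}$. Note that $\beta>\beta_c$ is the same as $b\theta>1$. For $\alpha\in\R$, $E_\alpha$ is the space of continuous functions $h:\R\to\mathbb C$ with $h(z+1)=e^{2\pi i\alpha}h(z)$, with the supremum norm. For $h\in E_\alpha$,
$$
\widehat h(q)=\int_0^1h(z)e^{-2\pi i(q+\alpha)z}dz,\qquad \widehat{G*h}(q)=\theta^{(q+\alpha)^2}\widehat h(q),\qquad q\in\Z.
$$
The symbols $(\cdot,\cdot)$ and $\|\cdot\|_p$ refer to $L^2(0,1)$ and $L^p(0,1)$.

Let $\mathcal X$ be the set of positive functions in $E_0$ with mean $1$. For $Z\in\mathcal X$ put $N(Z)=\int_0^1Z^b\,dz$. If $f=\widehat Z$ is summable, then $f(0)=1$, $N(Z)=f^{*b}(0)$ and
\begin{equation}\label{fourier}
\widehat{\cR Z}(q)=N(Z)^{-1}\,\theta^{q^2}f^{*b}(q).
\end{equation}
Along an orbit we write $f_k=\widehat{Z_k}$ and $N_k=N(Z_k)$.

The map $\cR$ is continuous, and it sends $\mathcal X$ into the set $\mathcal K$ of convolutions of $G$ with $1$-periodic positive measures of mass $1$ per period. The set $\mathcal K$ is compact in every $C^r$. Its elements are real-analytic, are bounded above and below by positive constants, and satisfy $|\widehat Z(q)|\leq\theta^{q^2}$.

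We use the Perron--Frobenius theorem in the following form. If a compact self-adjoint operator on $\ell^2$ has strictly positive matrix entries, then its norm is a simple eigenvalue with a positive eigenvector, and no other eigenvalue has a positive eigenvector.

\section{Existence of Nontrivial Fixed Points}

We begin by showing that $\cR$ has a strict Lyapunov function, namely
$$
\Phi(Z)=\frac{(Z^b,G*Z^b)}{\|Z\|_{b+1}^{2b}}.
$$
The argument is that of the power method for $L^p$ norms (see Boyd \cite{boyd}).

\begin{lema}\label{lyap}
Along every orbit in $\mathcal X$, the sequence $\Phi(Z_k)$ is nondecreasing. The set of limit points of the orbit is nonempty and connected, and it consists of fixed points.
\end{lema}

\begin{proof}
Let $F$ and $\widetilde F$ be the multiples of $Z^b$ and $(\cR Z)^b$ with norm $1$ in $L^{(b+1)/b}$. Convolution with $G$ is positive semidefinite, so the H\"older and Cauchy--Schwarz inequalities give
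$$
\Phi(Z)=(F,G*F)\leq\|G*F\|_{b+1}=(\widetilde F,G*F)\leq\Phi(\cR Z)^{1/2}\Phi(Z)^{1/2}.
$$
Hence $\Phi(\cR Z)\geq\Phi(Z)$. Equality forces equality in H\"older's inequality, that is, $\cR Z=Z$.

From its second term on, the orbit lies in the compact set $\mathcal K$. Every limit point $Z$ satisfies $\Phi(\cR Z)=\Phi(Z)$, and so it is fixed. It follows that $\|Z_{k+1}-Z_k\|_\infty\to0$, which makes the limit set connected.
\end{proof}

\begin{defi}
A sequence $f\geq0$ on $\Z$ belongs to $PF(2)$ if
$$
f(p_1-q_1)f(p_2-q_2)-f(p_1-q_2)f(p_2-q_1)\geq0\qquad\text{for } p_1<p_2,\ q_1<q_2.
$$
It is \emph{strictly} $PF(2)$ if all these minors are positive.
\end{defi}

Thus $PF(2)$ consists of the log-concave sequences without internal zeros, and a positive strictly log-concave sequence is strictly $PF(2)$ (see Karlin \cite{karlin}). We allow zeros, unlike \cite{AN}, so that the class is closed under pointwise limits. It is also closed under multiplication by $\theta^{q^2}$. By the Cauchy--Binet formula, a convolution of summable $PF(2)$ sequences is $PF(2)$, and it is strictly $PF(2)$ if the factors are.

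Let $\cP$ be the set of even $Z\in\mathcal X$ with $\widehat Z\in PF(2)$, and let $\cP^*=\cP\setminus\{1\}$. The coefficients of $Z\in\cP$ are summable, since they are nonnegative and $Z$ is continuous. They satisfy
\begin{equation}\label{ratio}
f(q+1)\leq f(1)f(q),\qquad q\geq0,
\end{equation}
so $\cP^*$ is the part of $\cP$ where $f(1)>0$. Keeping in (\ref{fourier}) only the terms with a single nonzero index, we get
\begin{equation}\label{first}
\widehat{\cR Z}(1)\geq\frac{b\theta}{N(Z)}\,f(1).
\end{equation}
Therefore $\cR$ maps both $\cP$ and $\cP^*$ into themselves. The set $\cP^*$ contains the function $\Theta=\sum_{j\in\Z}G(\cdot-j)$, whose coefficients are $\theta^{q^2}$.

\begin{teo}\label{exist}
{\rm (i)} If $Z\in\cP^*$ is a fixed point, then $\widehat Z$ is strictly $PF(2)$ and $1<b\theta\leq N(Z)$.

{\rm (ii)} If $\beta>\beta_c$, every orbit in $\cP^*$ has a limit point which is a fixed point in $\cP^*$. In particular, such fixed points exist.
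\end{teo}

\begin{proof}
(i) By (\ref{fourier}), the support of $f=\widehat Z$ is closed under addition. It contains $\pm1$, so $f>0$ on $\Z$. As $f^{*b}$ is log-concave, (\ref{fourier}) gives $f(q)^2\geq\theta^{-2}f(q-1)f(q+1)$. Hence $f$ is strictly $PF(2)$. The bound $N(Z)\geq b\theta$ is (\ref{first}).

Now let $V=f^{*(b-1)}$. If $b$ integers add up to $1$, at least one of them is positive. So, by (\ref{ratio}),
$$
f^{*b}(1)\leq b\sum_{q\geq1}f(q)V(1-q)\leq bf(1)\sum_{q\geq0}f(q)V(-q)<bf(1)N(Z).
$$
Since $N(Z)f(1)=\theta f^{*b}(1)$, we conclude that $b\theta>1$.

(ii) By Lemma \ref{lyap}, the limit points are fixed points in $\cP$. If $1$ were the only one, we would have $N_k\to1$. Then $f_k(1)$ would grow geometrically by (\ref{first}), which contradicts $f_k(1)\leq1$.
\end{proof}

\section{Spectral Analysis}

Let $Z$ be an even fixed point, and put $N=N(Z)$ and $V=\widehat{Z^{b-1}}$. We consider the compact operator
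$$
Tw=N^{-1}G*(Z^{b-1}w)
$$
on $E_\alpha$, and the Hilbert--Schmidt operator on $\ell^2(\Z)$ with matrix
\begin{equation}\label{S}
S_\alpha(p,q)=N^{-1}\,\theta^{(p+\alpha)^2/2}\,V(p-q)\,\theta^{(q+\alpha)^2/2}.
\end{equation}
The operator $S_\alpha$ is self-adjoint, and it is positive semidefinite because $Z>0$.

Let $J$ be convolution with $G_{1/(2\beta)}$. It is bounded from $\ell^2(\Z)$, viewed as a space of Fourier coefficients, to $E_\alpha$. We have $T=J\circ(N^{-1}JZ^{b-1})$ and $S_\alpha=(N^{-1}JZ^{b-1})\circ J$. Hence $T|_{E_\alpha}$ and $S_\alpha$ have the same nonzero eigenvalues, with the same algebraic multiplicities.

The fixed point equation and its derivative give
\begin{equation}\label{modes}
TZ=Z,\qquad TZ'=b^{-1}Z'.
\end{equation}
The next theorem says that these are the two largest eigenvalues. It is the analogue for (\ref{wave}) of the spectral theorem of \cite{AN} used in \cite{ACN}. We give the short proof by exterior squares, which goes back to Gantmacher and Krein (see \cite{karlin}).

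\begin{teo}\label{spec}
Let $Z\in\cP^*$ be a fixed point, and let $t_0\geq t_1\geq\dots\geq0$ be the eigenvalues of $S_0$, repeated according to multiplicity. Then
$$
t_0=1,\qquad t_1=b^{-1},\qquad t_2<b^{-1}.
$$
\end{teo}

\begin{proof}
Put $e_0(q)=\theta^{-q^2/2}\widehat Z(q)$ and $e_1(q)=q\,e_0(q)$. Both belong to $\ell^2$, and (\ref{modes}) reads $S_0e_0=e_0$, $S_0e_1=b^{-1}e_1$. By Theorem \ref{exist}, $V$ is positive and strictly $PF(2)$. So $S_0$ has positive entries and positive $2\times2$ minors. As $e_0>0$, the Perron--Frobenius theorem gives $t_0=1$.

The exterior square $S_0\wedge S_0$ is compact and self-adjoint on $\ell^2(\{(p,q):p<q\})$. Its entries are the minors of $S_0$, and its eigenvalues are the products $t_it_j$ with $i<j$. It has the eigenvector
$$
(e_0\wedge e_1)(p,q)=(q-p)\,e_0(p)e_0(q)>0,
$$
with eigenvalue $b^{-1}$. By the Perron--Frobenius theorem, this is its largest eigenvalue and it is simple. Hence $t_0t_1=b^{-1}$ and $t_0t_2<b^{-1}$.
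\end{proof}

\begin{coro}\label{linear}
Every fixed point $Z\in\cP^*$ is linearly stable. Consequently it attracts, exponentially fast in every $C^r$ norm, all even functions of $\mathcal X$ that are uniformly close enough to it.
\end{coro}

\begin{proof}
We have $D\cR(Z)w=b\,\big(Tw-Z\int_0^1Tw\big)$. So $D\cR(Z)$ is $b$ times the operator induced by $T$ on the even functions modulo the multiples of $Z$. Passing to the quotient removes the simple eigenvalue $1$. The simple eigenvalue $b^{-1}$ is absent because $Z'$ is odd. The spectral radius is therefore at most $bt_2<1$.

Since $\cR$ is smooth, it is a contraction near $Z$ in an equivalent norm. Convergence in $C^r$ follows because $\cR$ ends with a convolution with $G$.
\end{proof}

We shall also need a lower bound that holds at every even fixed point.

\begin{lema}\label{lower}
Let $Z$ be an even fixed point having $1/j$ as a period, $j\geq1$. Then the restriction of $S_\alpha$ to $\ell^2(j\Z)$ has norm at least $\theta^{\alpha^2}$. The inequality is strict if $\alpha\neq0$ and $Z\neq1$.
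\end{lema}

\begin{proof}
On functions with frequencies in $\alpha+j\Z$ we have $S_\alpha=AA^*$, where $A=N^{-1/2}JZ^{(b-1)/2}$. Take $w=Z^{(b+1)/2}e^{2\pi i\alpha z}$, and let $F=\widehat{Z^b}$, which is real and even. Then
$$
\|Aw\|_2^2=\frac1N\sum_q\theta^{(q+\alpha)^2}F(q)^2,\qquad
\|w\|_2^2=(Z^b,Z)=\frac1N\sum_q\theta^{q^2}F(q)^2.
$$
It remains to note that $\theta^{(q+\alpha)^2}+\theta^{(q-\alpha)^2}\geq2\theta^{q^2+\alpha^2}$, with strict inequality when $q\alpha\neq0$.
\end{proof}

\section{Uniqueness and Classification of the Fixed Points}

We first complete the proof of $(P0)$.

\begin{teo}\label{unique}
For each $\beta>\beta_c$ there is exactly one fixed point $Z_\beta\in\cP^*$, and it attracts all of $\cP^*$. The map $\beta\mapsto Z_\beta$ is real-analytic with values in each $C^r$. Moreover, $Y_\beta=N(Z_\beta)^{-1/(b-1)}Z_\beta$ solves $Y_\beta=G*Y_\beta^b$ and satisfies
\begin{equation}\label{ends}
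\lim_{\beta\downarrow\beta_c}\|Y_\beta-1\|_\infty=0,\qquad\lim_{\beta\to\infty}\min Y_\beta=0.
\end{equation}
\end{teo}

\begin{proof}
By Corollary \ref{linear}, the basins of the fixed points in $\cP^*$ are disjoint and relatively open in $\cP^*$. By Theorem \ref{exist}(ii) and Corollary \ref{linear}, they cover $\cP^*$. Given $Z,\widetilde Z\in\cP^*$, the functions
$$
(G_s*Z)\,(G_{1/s}*\widetilde Z),\qquad 0<s<\infty,
$$
normalized to have mean $1$, belong to $\cP^*$. They tend to $Z$ as $s\to0$ and to $\widetilde Z$ as $s\to\infty$. Thus $\cP^*$ is connected, and there is only one basin.

Let $\beta_i>\beta_c$ tend to $\beta\in[\beta_c,\infty)$. The functions $Z_{\beta_i}$ form a relatively compact set, and each limit point is a fixed point in $\cP$ for the parameter $\beta$. By Theorem \ref{exist}(i), this limit is $1$ if $\beta=\beta_c$. If $\beta>\beta_c$, it satisfies $N\geq b\theta>1$, so it is $Z_\beta$. This proves continuity and the first limit in (\ref{ends}). The map $\cR$ is jointly analytic in $(\beta,Z)$, and $I-D\cR(Z_\beta)$ is invertible on even functions of mean zero. So the implicit function theorem gives analyticity.

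Finally, $\Phi$ is homogeneous of degree zero and the orbit of $\Theta$ converges to $Z_\beta$. Hence
$$
\|Y_\beta\|_{b+1}^{1-b}=\Phi(Z_\beta)\geq\Phi(\Theta).
$$
Let $\epsilon=\beta^{-1/2}$ be small. Then $\Theta$ has mean $1$, $\Theta\leq C/\epsilon$, and $\Theta\geq c/\epsilon$ on $[-\epsilon,\epsilon]$. It follows that $(\Theta^b,G*\Theta^b)\geq c\,\epsilon^{1-2b}$ and $\|\Theta\|_{b+1}^{b+1}\leq C\epsilon^{-b}$. Therefore $\Phi(\Theta)\geq c\,\epsilon^{-(b-1)/(b+1)}\to\infty$, and $\min Y_\beta\leq\|Y_\beta\|_{b+1}\to0$.
\end{proof}

Next we establish $(P1)$. No symmetry and no sign of the Fourier coefficients is assumed.

\begin{teo}\label{class}
Let $\beta>0$. The fixed points of $\cR$ in $\mathcal X$ are exactly the constant $1$ and the functions
\begin{equation}\label{list}
Z_{\beta/j^2}\big(j(z-a)\big),\qquad a\in\R,\quad j\in\mathbb N,\quad j^2<\beta/\beta_c.
\end{equation}
\end{teo}

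For the proof we fix $\beta$ and consider, on the line, the positive continuous solutions of
\begin{equation}\label{line}
U=G*U^b
\end{equation}
of any period. They are real-analytic. The two lemmas below adapt to (\ref{line}) the zero-counting arguments used for parabolic equations on the circle by Angenent and Fiedler \cite{AF}. We use the theorem of Sturm and P\'olya \cite{polya} (see also \cite{karlin}): \emph{if $v$ is continuous and periodic, then $G_s*v$ has at most as many sign changes per period as $v$.}

\begin{lema}\label{simple}
Let $U_1\neq U_2$ be positive solutions of (\ref{line}) with a common period. Then all zeros of $w=U_1-U_2$ are simple.
\end{lema}

\begin{proof}
We have $w=G*(Ww)$ with $W=\sum_{i=0}^{b-1}U_1^iU_2^{b-1-i}>0$. The function $w_s=G_s*(Ww)$ is analytic in $(s,z)$ for $s>0$. It solves $\partial_sw_s=\frac12\partial_z^2w_s$ and equals $w$ at $s=1/\beta$.

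Let $z_0$ be a zero of $w$ of order $r$. By Taylor's formula, as $\epsilon\to0$,
$$
\epsilon^{-r}\,w_{1/\beta-\epsilon^2}(z_0+\epsilon y)\longrightarrow\frac{w^{(r)}(z_0)}{r!}\,e^{-\partial_y^2/2}y^r
$$
locally uniformly in $y$. The limit is a multiple of the $r$-th Hermite polynomial, which has $r$ simple real zeros. So, for small $\epsilon$, the number of sign changes of $w_{1/\beta-\epsilon^2}$ per period is at least the number of zeros of $w$ counted with multiplicity. By the Sturm--P\'olya theorem it is at most the number of sign changes of $Ww$, and hence at most the number of distinct zeros of $w$.
\end{proof}

\begin{lema}\label{nested}
Let $U$ be a nonconstant positive periodic solution of (\ref{line}). Then $\min U<1<\max U$, and $|U'|=p_U(U)$ for a continuous function $p_U:\R\to[0,\infty)$ that is positive exactly on $(\min U,\max U)$.

If $U_1,U_2$ are two such solutions with commensurable periods and $\min U_1\geq\min U_2$, then $p_{U_1}\leq p_{U_2}$.
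\end{lema}

\begin{proof}
Equation (\ref{line}) gives $\max U<(\max U)^b$ and $\min U>(\min U)^b$, which is the first claim. If $U'(a)=0$, then $U(a+z)-U(a-z)$ has a multiple zero at $z=0$, so it vanishes identically by Lemma \ref{simple}. Thus $U$ is symmetric about each of its critical points, which are isolated. It is therefore obtained by repeated reflection of one strictly monotone arc, and this gives $p_U$.

The set $\Gamma(U)=\{(U(z),U'(z)):z\in\R\}$ is the Jordan curve formed by the graphs of $\pm p_U$ over $[\min U,\max U]$. It encloses the point $(1,0)$. If $\Gamma(U_1)$ meets $\Gamma(U_2)$, then $U_1$ is a translate of $U_2$ by Lemma \ref{simple}, and $p_{U_1}=p_{U_2}$. Otherwise the two curves are nested and $\min U_1>\min U_2$, so $\Gamma(U_1)$ is the inner one.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{class}.} For $\ell>\ell_0:=\sqrt{\beta_c/\beta}$, the function
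$$
U_\ell(z)=Y_{\beta\ell^2}(z/\ell)
$$
solves (\ref{line}). Its minimal period is $\ell$, because $\widehat{Y_{\beta\ell^2}}(1)>0$. Taking $\ell=1/j$ shows that the functions (\ref{list}) are fixed points. By Theorem \ref{unique}, $U_\ell$ depends continuously on $\ell$ in $C^1_{loc}$. Hence $\min U_\ell$ and, for each $y$, $p_{U_\ell}(y)$ are continuous functions of $\ell$.

Let $Z$ be a nonconstant fixed point. Then $U=N(Z)^{-1/(b-1)}Z$ solves (\ref{line}) and $0<\min U<1$. By (\ref{ends}), the open set
$$
I=\{\ell>\ell_0:\ \min U_\ell>\min U\}
$$
is nonempty and bounded. Put $\ell_*=\sup I$. By Lemma \ref{nested}, $p_{U_\ell}\leq p_U$ for rational $\ell\in I$, and $p_U\leq p_{U_\ell}$ for rational $\ell>\ell_*$. Both sets of rationals accumulate at $\ell_*$, so $p_U=p_{U_{\ell_*}}$.

On their increasing arcs, the inverse functions of $U$ and $U_{\ell_*}$ then have the same derivative. So $U$ agrees with a translate of $U_{\ell_*}$ on an interval, and hence everywhere by analyticity. As $U$ is $1$-periodic, $\ell_*=1/j$ for an integer $j$, and $\ell_*>\ell_0$ means $j^2<\beta/\beta_c$. \hfill$\square$

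\section{Global Stability for the Renormalization Group Flow}

The main result of this section contains $(P2)$.

\begin{teo}\label{global}
Let $\beta>\beta_c$.

{\rm (i)} For every $1$-periodic positive measure $\nu$ of mass $1$ per period, the sequence (\ref{flow}) either converges to $1$ or approaches the set of translates of one of the functions (\ref{list}).

{\rm (ii)} If $\nu$ is admissible, there is $\rho\in(0,1)$ such that $\|Z_k-Z_\beta\|_{C^r}\leq C_r\rho^k$ for all $k\geq1$ and $r\geq0$.
\end{teo}

The following lemma will show that an orbit with nonnegative coefficients cannot avoid an unstable direction.

\begin{lema}\label{growth}
Let $A_k$ and $A$ be matrices with nonnegative entries, indexed by a countable set, with $A_k\to A$ entrywise. Suppose that $A=DSD^{-1}$, where $D$ is diagonal and positive and $S$ is symmetric and bounded on $\ell^2$. Let $y_k\geq0$ satisfy $y_{k+1}\geq A_ky_k$ componentwise, and suppose that each component of $y_k$ is positive for all large $k$. Then
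$$
r^{-k}\sup_qy_k(q)\to\infty\qquad\text{for every } 0<r<\|S\|.
$$
\end{lema}

\begin{proof}
Choose $r'\in(r,\|S\|)$ and a finite index set $B$ on which the principal submatrix of $S$ has norm $s>r'$. The corresponding submatrix of $A$ has a nonzero left eigenvector $u\geq0$ with eigenvalue $s$. For large $k$ we have $A_k\geq(r'/s)A$ on $B\times B$. Hence $u\cdot y_{k+1}\geq r'\,u\cdot y_k>0$ for large $k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{global}.} By Theorem \ref{class}, the fixed points form a point and finitely many disjoint circles. So (i) follows from Lemma \ref{lyap}.

Now let $\nu$ be admissible. By (\ref{fourier}), each $f_k$ is even and nonnegative, and the support of $f_{k+1}$ contains all sums of two elements of the support of $f_k$. The support of $\widehat\nu$ contains $0$, and it generates $\Z$ because the minimal period of $\nu$ is $1$. Therefore
\begin{equation}\label{eventually}
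\text{for each } q\in\Z,\quad f_k(q)>0\ \text{ for all large } k.
\end{equation}
The $j$-th coefficient of the function (\ref{list}) is a positive multiple of $e^{-2\pi ija}$. So only finitely many fixed points have nonnegative coefficients, namely $1$ and the functions $Z_{\beta/j^2}(jz)$. By Lemma \ref{lyap}, $Z_k$ converges to one of them, say $Z$.

Suppose that $Z\neq Z_\beta$. Then $Z$ has a period $1/j$ with $j\geq2$. For $q\in j\Z$ put $y_k(q)=f_k(q+1)$, and let $V_k=(f_k\mathbf 1_{j\Z})^{*(b-1)}$. In (\ref{fourier}) we keep only the terms in which one index is congruent to $1$ modulo $j$ and the other $b-1$ are multiples of $j$. This gives
$$
y_{k+1}(p)\geq\frac b{N_k}\,\theta^{(p+1)^2}\sum_{q\in j\Z}V_k(p-q)\,y_k(q),\qquad p\in j\Z.
$$
Since $0\leq f_k(q)\leq\theta^{q^2}$, dominated convergence gives $V_k\to\widehat{Z^{b-1}}$ pointwise. Thus the matrices on the right converge entrywise to $bDS_1D^{-1}$, restricted to $j\Z$. Here $S_1$ is the matrix (\ref{S}) for $Z$ and $\alpha=1$, and $D=\mathrm{diag}(\theta^{(q+1)^2/2})$.

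By Lemma \ref{lower}, the restriction of $bS_1$ has norm at least $b\theta>1$. By (\ref{eventually}) and Lemma \ref{growth}, $\sup_qy_k(q)\to\infty$, which contradicts $f_k\leq1$. Hence $Z_k\to Z_\beta$, and Corollary \ref{linear} gives the rate. \hfill$\square$

\section{Correlations in the Supercritical Phase}

Throughout this section $\beta>\beta_c$, $Z=Z_\beta$ and $m=Z'/Z$. We let $\mu$ be the probability measure on $\R/\Z$ proportional to $Z^{b+1}dz$. We define
\begin{equation}\label{exponents}
\sigma^2(\beta)=\frac1\beta-\frac{b(b+1)}{(b-1)\beta^2}\int m^2\,d\mu,\qquad
\kappa(\alpha,\beta)=-\frac{4\log\|S_\alpha\|}{\log b},
\end{equation}
and we write $\E$ for the expectation under (\ref{gibbs}). Constants may depend on $b,\beta,\nu$ and $\alpha$, but not on $n,x,y$.

\begin{teo}\label{corr}
Let $\beta>\beta_c$, let $\nu$ be admissible, and let $x,y\in\Lambda_n$ and $k=k(x,y)$.

{\rm (i)} We have $0<\sigma^2(\beta)<1/\beta$ and
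$$
\E[\phi_x\phi_y]=\sigma^2(\beta)\,C_n(x,y)+O(1).
$$

{\rm (ii)} For $\alpha\in\R\setminus\Z$ we have $0<\kappa(\alpha,\beta)<4\alpha^2\beta_c/\beta$. There are $a_\alpha>0$ and $\rho\in(0,1)$ such that, for $x\neq y$,
$$
\E\big[e^{2\pi i\alpha(\phi_x-\phi_y)}\big]=\big(a_\alpha+O(\rho^k+\rho^{n-k})\big)\,d(x,y)^{-\kappa(\alpha,\beta)}.
$$

{\rm (iii)} For bounded real $1$-periodic Borel functions $g,h$ and $x\neq y$,
$$
|\mathrm{Cov}(g(\phi_x),h(\phi_y))|\leq C\|g\|_\infty\|h\|_\infty\,d(x,y)^{-4}.
$$
In the sine-Gordon model the exponent $4$ is attained for $g=h=\sin2\pi z$.

The functions $\sigma^2$ and $\kappa$ are real-analytic for $\beta>\beta_c$.
\end{teo}

The passage from the flow to the correlations follows the scheme of Biskup and Huang \cite{BH}, which is based on a Markov chain indexed by the tree. We include the details, since nothing here is small.

Attach an extra vertex with value $0$ above the root. The Gaussian factor in (\ref{gibbs}) is the density, on the leaves, of a field on the tree whose increments along the edges are independent with density $G$. Insert the factors $\nu$ and integrate upwards from the leaves. We find that, given the value $z$ of its parent, a vertex of height $j$ has the law $P_j(z,\cdot)$, where
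$$
P_0h=\frac{G*(h\nu)}{Z_1},\qquad P_jh=\frac{G*(Z_j^bh)}{N_jZ_{j+1}}\quad(j\geq1).
$$
Moreover, distinct subtrees of a vertex are conditionally independent given its value. We write $\psi_{n+1}=0,\psi_n,\dots,\psi_0=\phi_x$ for the values along the path to $x$. The limiting kernel is
$$
Ph=\frac{G*(Z^bh)}{NZ}=Z^{-1}T(Zh).
$$

\begin{lema}\label{mix}
There is $\rho\in(0,1)$ such that $\|P_j-P\|\leq C\rho^j$ on every $E_\alpha$, for $j\geq1$. For $1\leq j\leq n+1$, the law $\eta_j$ of $\psi_j$ modulo $1$ satisfies $\|\eta_j-\mu\|_{TV}\leq C(\rho^j+\rho^{n-j})$.
\end{lema}

\begin{proof}
By Theorem \ref{global}, the ratio of the kernels of $P_j$ and $P$ is $1+O(\rho^j)$ uniformly. This gives the first claim. The measure $\mu$ is reversible for $P$. Modulo $1$, the kernel of $P$ is bounded below, so it contracts the total variation distance by a factor $\tau<1$. Therefore $\|\eta_j-\mu\|_{TV}\leq\tau\|\eta_{j+1}-\mu\|_{TV}+C\rho^j$. We iterate this inequality and enlarge $\rho$ if necessary.
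\end{proof}

\begin{lema}\label{pert}
Let $Q$ be a bounded operator on a Banach space with an algebraically simple eigenvalue $t>0$ and eigenvector $H$. Suppose that the rest of its spectrum lies in a disc about $0$ of radius less than $t$. Let $F_{j+1}=Q_jF_j$, where $\|Q_j-Q\|\leq C\rho^j$ and $\rho<1$. Then $\|F_j\|\leq Ct^j\|F_1\|$, and $F_j=t^j(aH+O(\rho_1^j))$ for some $a\in\mathbb C$ and $\rho_1<1$.
\end{lema}

\begin{proof}
We have $Q^j=t^j(\Pi+O(\rho_0^j))$, where $\Pi$ is the spectral projection and $\rho_0<1$. Also,
$$
F_j=Q^{j-1}F_1+\sum_{i=1}^{j-1}Q^{j-1-i}(Q_i-Q)F_i.
$$
Gronwall's inequality gives the bound on $\|F_j\|$. Inserting that bound in the sum gives the expansion, with $aH=t^{-1}\Pi F_1+\sum_{i\geq1}t^{-1-i}\Pi(Q_i-Q)F_i$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{corr}.} (i) Put $m_j=Z_j'/Z_j$. Differentiating (\ref{flow}), with the derivative falling on either factor of the convolution, we get
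\begin{equation}\label{ward}
P_j(\mathrm{id})=\mathrm{id}+\beta^{-1}m_{j+1}\quad(j\geq0),\qquad P_jm_j=b^{-1}m_{j+1}\quad(j\geq1).
\end{equation}
By induction, $\E[\phi_x\mid\psi_j]=M_j(\psi_j)$, where $M_0=\mathrm{id}$ and
$$
M_j(z)=z+\beta^{-1}c_j\,m_j(z),\qquad c_j=1+b^{-1}+\dots+b^{1-j}.
$$
Since $Z_{n+1}$ is even, $M_{n+1}(0)=0$. Conditional independence and the orthogonality of martingale increments give
$$
\E[\phi_x\phi_y]=\E[M_k(\psi_k)^2]=\sum_{j=k}^n\E[v_j(\psi_{j+1})],
$$
where $v_j(z)$ is the variance of $M_j$ under $P_j(z,\cdot)$. Each $v_j$ is bounded and periodic.

Let $c=b/(b-1)$ and $M=\mathrm{id}+\beta^{-1}cm$, and let $v(z)$ be the variance of $M$ under $P(z,\cdot)$. By Theorem \ref{global}, $\|v_j-v\|_\infty=O(\rho^j)$. By Lemma \ref{mix}, the $j$-th term of the sum is $\int v\,d\mu+O(\rho^j+\rho^{n-j})$. There are $C_n(x,y)$ terms, so it remains to compute $\int v\,d\mu$. This number is positive because $M$ is not constant.

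The covariance of $\mathrm{id}$ and a function $h$ under $P(z,\cdot)$ equals $\beta^{-1}(Ph)'(z)$. Using (\ref{ward}) at the fixed point, we obtain
$$
v=\frac1\beta+\frac{m'}{\beta^2}+\frac{2c\,m'}{b\beta^2}+\frac{c^2}{\beta^2}\Big(P(m^2)-\frac{m^2}{b^2}\Big).
$$
Now $\mu$ is invariant under $P$, and $\int m'\,d\mu=-(b+1)\int m^2\,d\mu$ by integration by parts. Hence $\int v\,d\mu=\sigma^2(\beta)$. Since $m\not\equiv0$, we have $\sigma^2(\beta)<1/\beta$.

(ii) The entries of $S_\alpha$ are positive, so $t=\|S_\alpha\|$ is a simple eigenvalue of $P$ on $E_\alpha$, and the rest of the spectrum lies in a smaller disc. Let $H$ be an eigenfunction. At a maximum point of $|H|$, the equation $tH=PH$ gives $t\leq1$. Equality would force $H$ to be constant, which is impossible for $\alpha\notin\Z$. By Lemma \ref{lower}, $t>\theta^{\alpha^2}$. These are the stated bounds on $\kappa$.

Let $F_j(z)=\E[e^{2\pi i\alpha\phi_x}\mid\psi_j=z]$, so that $F_j\in E_\alpha$ and $F_{j+1}=P_jF_j$. By Lemma \ref{pert}, $F_j=t^j(aH+O(\rho_1^j))$. We claim that $a\neq0$. The sequences $y_j=\widehat{Z_jF_j}$ satisfy
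$$
y_1(q)=\theta^{(q+\alpha)^2}\widehat\nu(q),\qquad
y_{j+1}(p)=\frac{\theta^{(p+\alpha)^2}}{N_j}\sum_q\widehat{Z_j^{b-1}}(p-q)\,y_j(q).
$$
All terms are nonnegative and $y_j(0)>0$ for every $j$. By (\ref{eventually}), each component of $y_j$ is positive for large $j$. The matrices converge entrywise to $DS_\alpha D^{-1}$, with $D=\mathrm{diag}(\theta^{(q+\alpha)^2/2})$. By Lemma \ref{growth}, $r^{-j}\|F_j\|_\infty\to\infty$ for every $r<t$. This proves the claim.

By conditional independence and Lemma \ref{mix}, after enlarging $\rho$,
$$
\E\big[e^{2\pi i\alpha(\phi_x-\phi_y)}\big]=\E|F_k(\psi_k)|^2=t^{2k}\Big(|a|^2\int|H|^2d\mu+O(\rho^k+\rho^{n-k})\Big).
$$
Since $t^{2k}=d(x,y)^{-\kappa(\alpha,\beta)}$, part (ii) follows.

(iii) Put $g_j=P_{j-1}\cdots P_0g$, and define $h_j$ in the same way. By conditional independence, the covariance in (iii) equals $\mathrm{Cov}(g_k(\psi_k),h_k(\psi_k))$. This is bounded by the product of the oscillations of $g_k$ and $h_k$.

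The operators $P_j$ and $P$ fix the constants, so they act on $E_0/\mathbb C$. By Theorem \ref{spec}, the dominant eigenvalue of $P$ on this quotient is $b^{-1}$, and it is simple. Lemma \ref{pert} then bounds the two oscillations by $Cb^{-k}\|g\|_\infty$ and $Cb^{-k}\|h\|_\infty$. As $b^{-2k}=d(x,y)^{-4}$, the estimate follows.

In the sine-Gordon model, the logarithmic derivative of the density of $\nu$ is $g=-2\pi\lambda\sin2\pi z$. We have $P_0g=m_1$, so $g_k=b^{1-k}m_k$ by (\ref{ward}). The covariance is therefore $b^{2-2k}\,\mathrm{Var}(m_k(\psi_k))$. This variance tends to $\int m^2d\mu>0$ as $k$ and $n-k$ tend to infinity.

Finally, $\sigma^2$ is analytic by (\ref{exponents}) and Theorem \ref{unique}. The operator $S_\alpha$ depends analytically on $(\alpha,\beta)$ and its norm is a simple isolated eigenvalue, so $\kappa$ is analytic too. \hfill$\square$

\begin{obs}
Condition $(H)$ is weaker than the assumption on $\nu$ in \cite{BH}. It includes, for instance, the hard-core Coulomb gas, whose density is $1+\lambda\cos2\pi z$ with $0<\lambda\leq1$. On the other hand, \cite{BH} allows the variances of the increments to vary slightly with the level of the tree. We have treated only the case of equal variances.
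\end{obs}

\end{document}
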